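% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\define\Irr{\operatorname{Irr}}
\define\tr{\operatorname{tr}}
\define\qq{\bold q}
\topmatter
\title Midpoints and positive conjugacy classes in Weyl groups\endtitle
\endtopmatter
\document

\subhead 1\endsubhead
Throughout, $W$ is a Weyl group. Lusztig \cite{L2, 3(g)} proved that the
regular elliptic conjugacy classes of $W$ are positive, by finding a closed
formula for a trace on the Iwahori-Hecke algebra. This note gives a simpler
proof of his theorem (5(b) below), based on iterating the map $x\mapsto x+wx$
in the reflection representation. The proof needs no classification and quotes
no theorem about regular elements or elements of minimal length.

Write $V$ for the real reflection representation, and regard the roots as
linear forms on $V$. A vector of $V$ or of $V_{\bold C}$ is {\it regular} if no
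root vanishes on it. An element of $W$ is {\it regular} if it has a regular
eigenvector in $V_{\bold C}$ (see \cite{Sp}), and {\it elliptic} if it fixes no
nonzero vector. The length of $a\in W$ is $|a|$, the longest element is $w_0$,
and $\nu=|w_0|$. The shortest elements of a conjugacy class $C$ form the set
$C_{min}$.

Put $\qq=v^2$, with $v$ an indeterminate. The Iwahori-Hecke algebra $H$ has a
$\bold Q(v)$-basis $(T_a)_{a\in W}$, with $T_aT_b=T_{ab}$ when $|ab|=|a|+|b|$
and $(T_s+1)(T_s-\qq)=0$ when $|s|=1$. Each $T_a$ has an inverse in
$\sum_b\bold Z[v,v^{-1}]T_b$. The trace of $h\mapsto T_whT_{w^{-1}}$ on $H$ is
a polynomial $N^{w,w}\in\bold Z[\qq]$. A class $C\ne\{1\}$ is {\it positive}
if $N^{w,w}\in\bold N[\qq]$ for all $w\in C_{min}$.

We write $\Irr W$ for the set of isomorphism classes of simple
$\bold Q[W]$-modules, and $E^\dagger$ for $E\otimes\text{sign}$. The following
standard facts (see \cite{GP, Ch.\ 7--9}) also define the remaining terms in
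Lusztig's formula.

(a) $H$ is split semisimple, with simple modules $E_v$ indexed by $E\in\Irr W$.
The character $\chi_E$ of $E_v$ satisfies $\chi_E(T_a)\in\bold Z[v]$, and the
value of this polynomial at $v=1$ is $\tr(a,E)$.

(b) There is a $\bold Q(v)$-algebra automorphism $h\mapsto h^\dagger$ of $H$
with $T_a^\dagger=(-\qq)^{|a|}T_{a^{-1}}^{-1}$. It satisfies
$\chi_E(h^\dagger)=\chi_{E^\dagger}(h)$.

(c) The linear form $\tau$ on $H$ given by $\tau(T_a)=\delta_{a,1}$ satisfies
$\tau(T_aT_b)=\qq^{|a|}\delta_{ab,1}$. Moreover $\tau=\sum_Em_E\chi_E$ with
nonzero $m_E\in\bold Q(v)$.

The generic degree of $E$ is $m_E\sum_a\qq^{|a|}$. Thus the integer $a_E$ of
\cite{L1, 4.1} is half the order of vanishing of $m_E$ at $v=0$. Set
$\tilde a_E=\nu-a_E+a_{E^\dagger}$.

\subhead 2\endsubhead
Let $A\subset V$ be the open fundamental chamber. For regular vectors $x\in aA$
and $y\in bA$, where $a,b\in W$, put $[x,y]=a^{-1}b$. The length of $[x,y]$ is
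the number of root hyperplanes separating $x$ from $y$. For $g\in W$ and
regular $x,y,z\in V$ we have
$$[x,y][y,z]=[x,z],\qquad [gx,gy]=[x,y],\qquad [x,-x]=w_0.$$
Also $[x,gx]=a^{-1}ga$ is a conjugate of $g$ which depends only on the chamber
of $x$. Counting separating hyperplanes gives:

(a) {\it If each root changes sign at most once along a sequence
$x_0,\dots,x_k$ of regular vectors of $V$, then the lengths of the
$[x_j,x_{j+1}]$ add up to that of $[x_0,x_k]$. Hence
$T_{[x_0,x_1]}\cdots T_{[x_{k-1},x_k]}=T_{[x_0,x_k]}$.}

Here is the step that will be iterated.

(b) {\it Let $w$ belong to a class $C$. Suppose that $x\in V$ and $x'=x+wx$ are
regular and that $[x,wx]\in C_{min}$. Then $[x',wx']\in C_{min}$, and
$T_{[x',wx']}$ is conjugate in $H$ to $T_{[x,wx]}$.}

Put $a=[x,x']=[wx,wx']$ and $b=[x',wx]$, so that $[x,wx]=ab$ and $[x',wx']=ba$.
A root having the same sign at $x$ and $wx$ has that sign at $x'$, so (a) gives
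$|ab|=|a|+|b|$. Minimality gives $|ab|\le|ba|\le|a|+|b|$, and therefore equality
holds. Thus $ba\in C_{min}$ and $T_{ba}=T_bT_a=T_a^{-1}T_{ab}T_a$. (That points
between $x$ and $wx$ yield such cyclic shifts is observed in \cite{M, \S3}.)

We also recall a classical fact.

(c) {\it $T_{w_0}^2$ is central in $H$.}

Indeed, for $a\in W$ and $a'=w_0aw_0$ we have
$T_aT_{w_0}=T_aT_{a^{-1}w_0}T_{a'}=T_{w_0}T_{a'}$. Apply this twice.

\subhead 3\endsubhead
Fix a class $C$ of regular elliptic elements of order $d\ge2$, and any
$w\in C_{min}$. We prove:

(a) $T_w^d=T_{w_0}^2$.

If $d=2$, then $w=-1$, so $w=w_0$ and (a) is clear. Suppose $d\ge3$ and put
$\zeta=e^{2\pi i/d}$.

An element of $W$ which fixes a regular vector $\xi+i\xi'$ (with
$\xi,\xi'\in V$) is trivial, since it fixes $\xi+t\xi'$, which lies in a chamber
for suitable real $t$. So the eigenvalue of a regular eigenvector of $w$ has
order $d$. As $w$ and the roots are defined over $\bold Q$, Galois conjugation
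gives a regular eigenvector with eigenvalue $\zeta$. Let $V=P\oplus P'$ be the
$w$-stable decomposition in which $P$ accounts for the eigenvalues
$\zeta^{\pm1}$ and $P'$ for all the others. Then no root vanishes identically
on $P$.

Consider the operator
$$M=\frac{1+w}{2\cos(\pi/d)}.$$
On the $\zeta^k$-eigenspace of $w$, where $|k|\le d/2$, it acts by
$$e^{\pi ik/d}\,\frac{\cos(\pi k/d)}{\cos(\pi/d)}.$$
The value $k=0$ does not occur, because $w$ is elliptic. Consequently:

(b) {\it On $P$ the eigenvalues of $M$ are $e^{\pm\pi i/d}$, and $M^2=w$,
$M^d=-1$. On $P'$ we have $M^j\to0$ as $j\to\infty$.}

Choose $x\in A$, with component $y$ in $P$, so that all the vectors $x_j=M^jx$
and $y_j=M^jy$ ($j\ge0$) are regular. This is possible: for each root $\alpha$,
both $\alpha(M^jx)$ and $\alpha(M^jy)$ are linear forms in $x$ which are nonzero
on $P$, and countably many hyperplanes cannot cover $A$.

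We have $[x,wx]=w$, and $x_{j+1}$ is a positive multiple of $x_j+wx_j$. By 2(b),
every $T_{[x_j,wx_j]}$ is conjugate to $T_w$. By (b), $x_{2dn}\to y$ as
$n\to\infty$, so some $x_j$ lies in the chamber of $y$. Hence $T_w$ is conjugate
to $T_u$, where $u=[y,wy]$.

For a root $\alpha$, (b) shows that $\alpha(y_j)=r\cos(\theta+j\pi/d)$ with real
$r,\theta$ independent of $j$. Thus $\alpha$ changes sign exactly once along any
$d+1$ consecutive terms of $(y_j)$. Put $t_j=T_{[y_j,y_{j+1}]}$. Since
$y_{2k}=w^ky$, we have $u=[y_{2k},y_{2k+2}]$, so 2(a) gives
$T_u=t_{2k}t_{2k+1}$ for all $k\ge0$. A second application of 2(a) gives
$$T_u^d=(t_0\cdots t_{d-1})(t_d\cdots t_{2d-1})
=T_{[y,-y]}T_{[-y,y]}=T_{w_0}^2.$$
This element is central by 2(c), so its conjugate $T_w^d$ is equal to it, which
proves (a). (The idea of obtaining a $d$-th root of $T_{w_0}^2$ by rotating a
regular eigenvector is due to Brou\'e and Michel \cite{BM, \S3}. For a version
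with real chambers see \cite{HN, \S5}.)

\subhead 4\endsubhead
By 2(c), $T_{w_0}^2$ acts on $E_v$ as a scalar $z_E$. Its value is known (see
\cite{L2, 3(d)} and Springer's formula in \cite{GP, 9.2.2}). We include a proof
for completeness.

(a) $z_E=v^{2\tilde a_E}$.

By 1(a), both $z_E^{\pm1}=\chi_E(T_{w_0}^{\pm2})/\dim E$ lie in
$\bold Q[v,v^{-1}]$ and take the value $1$ at $v=1$. So $z_E$ is a power of $v$.
To find the exponent we use the identity
$$\tau(T_{w_0}^2h)=\qq^\nu\tau(h^\dagger)\qquad(h\in H).$$
It suffices to check this for $h=T_a^{-1}$, as these elements form a basis by
1(b). The left side is then $\tau(T_{w_0}T_{w_0a^{-1}})$, the right side is
$\qq^\nu(-\qq)^{-|a|}\tau(T_{a^{-1}})$, and both equal $\qq^\nu\delta_{a,1}$.

Comparing the coefficients of the linearly independent characters $\chi_E$ in
the identity, we get $m_Ez_E=\qq^\nu m_{E^\dagger}$. Taking orders at $v=0$
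gives (a). (These identities are also known; compare \cite{GP, \S9.4} and
\cite{BMM}.)

\subhead 5\endsubhead
Let $C,d,w$ be as in no.\ 3. Combining 3(a) and 4(a), we obtain:

(a) {\it $\chi_E(T_w)=v^{2\tilde a_E/d}\tr(w,E)$ for every $E\in\Irr W$.}

Indeed, extend scalars to $\bold C(v^{1/d})$. The operator
$v^{-2\tilde a_E/d}T_w$ on $E_v$ has $d$-th power $1$. Its trace is a sum of
roots of unity, hence a constant. Setting $v^{1/d}=1$ shows that this constant
is $\tr(w,E)$. (This specialization is the one used in \cite{L2, 3(f)}, and it
goes back to \cite{L1, p.\ 320}.)

Lusztig's theorem follows.

(b) {\it If $C$ is a regular elliptic class whose elements have order $d\ge2$,
then for every $w\in C_{min}$,
$$N^{w,w}=\sum_{E\in\Irr W}\qq^{2\tilde a_E/d}\tr(w,E)^2.$$
This polynomial lies in $\bold N[\qq]$, so $C$ is positive.}

Since $H\cong\bigoplus_E\operatorname{End}(E_v)$, we have
$N^{w,w}=\sum_E\chi_E(T_w)\chi_E(T_{w^{-1}})$. The element $w^{-1}$ is again
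regular, elliptic, of order $d$ and of minimal length in its class, and
$\tr(w^{-1},E)=\tr(w,E)\in\bold Z$. Applying (a) to $w$ and $w^{-1}$ gives the
formula. Its left side lies in $\bold Z[\qq]$ and its right side has nonnegative
coefficients, so $N^{w,w}\in\bold N[\qq]$.

\subhead 6\endsubhead
The simplification lies in the proof of 3(a) for {\it every} $w\in C_{min}$.
In \cite{L2} the corresponding step uses Springer's lists of the possible $d$
in each type, together with his conjugacy and length theorems, to reduce to
$w_0$ and to powers of Coxeter elements. The Geck-Pfeiffer theorem
\cite{GP, 3.2.9} supplies the passage from one element of $C_{min}$ to the
others.

The closest case-free argument is that of He and Nie \cite{HN, \S1, \S5}. They
reach the eigenspace along the gradient flow of $\|wx-x\|^2$. This requires a
lemma relating the derivative across a wall to the change of length, and a
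measure argument to keep the trajectory off the faces of codimension $\ge2$.
The linear map $M$ needs neither, because 2(b) allows any number of walls to be
crossed at once.

Marquis \cite{M, \S3} uses midpoints in the Davis complex to reach the points
least displaced by $w$. For an elliptic element of a finite Coxeter group the
only such point is the centre. What no.\ 3 uses is the direction from which the
midpoints approach the centre. Statement 3(b) is a form of the classical fact,
going back to Darboux \cite{D} (see also \cite{EV}), that iterated midpoint
polygons, suitably rescaled, approach an ellipse.

{\it Remark.} The proof of 3(a) uses only the invertibility of the $T_a$ and the
relations $T_aT_b=T_{ab}$ for $|ab|=|a|+|b|$, so it is valid in the braid group.
It also recovers two of the inputs of \cite{L2} for regular elliptic classes.
Applying $T_a\mapsto\qq^{|a|}$ to 3(a) gives $|w|=2\nu/d$, and 5(a) shows that
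$\chi_E(T_w)$ is constant on $C_{min}$.

\Refs\widestnumber\key{BMM}
\ref\key BMM\by M. Brou\'e, G. Malle and J. Michel\paper Towards spetses I
\jour Transform. Groups\vol4\yr1999\pages157--218\endref
\ref\key BM\by M. Brou\'e and J. Michel\paper Sur certains \'el\'ements
r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne-Lusztig
associ\'ees\inbook Finite reductive groups (Luminy, 1994), Progr. Math. 141
\publ Birkh\"auser\yr1997\pages73--139\endref
\ref\key D\by G. Darboux\paper Sur un probl\`eme de g\'eom\'etrie
\'el\'ementaire\jour Bull. Sci. Math. Astronom. (2)\vol2\yr1878
\pages298--304\endref
\ref\key EV\by A. N. Elmachtoub and C. F. Van Loan\paper From random polygon to
ellipse: an eigenanalysis\jour SIAM Review\vol52\yr2010\pages151--170\endref
\ref\key GP\by M. Geck and G. Pfeiffer\book Characters of finite Coxeter groups
and Iwahori-Hecke algebras\publ Oxford Univ. Press\yr2000\endref
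\ref\key HN\by X. He and S. Nie\paper Minimal length elements of finite Coxeter
groups\jour Duke Math. J.\vol161\yr2012\pages2945--2967\endref
\ref\key L1\by G. Lusztig\book Characters of reductive groups over a finite
field\bookinfo Ann. of Math. Studies 107\publ Princeton Univ. Press\yr1984\endref
\ref\key L2\by G. Lusztig\paper Positive conjugacy classes in Weyl groups
\jour Bull. Inst. Math. Acad. Sinica (N.S.)\vol15\yr2020\pages277--285
\finalinfo arXiv:1805.03772\endref
\ref\key M\by T. Marquis\paper Conjugacy classes and straight elements in
Coxeter groups\jour J. Algebra\vol407\yr2014\pages68--80
\finalinfo arXiv:1310.1021\endref
\ref\key Sp\by T. A. Springer\paper Regular elements of finite reflection groups
\jour Invent. Math.\vol25\yr1974\pages159--198\endref
\endRefs
\enddocument
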